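# Stationary large deviations for nongradient lattice gases on a ring in an arbitrarily slowly vanishing field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Kawasaki dynamics on $\mathbb Z/N\mathbb Z$, with a translation invariant finite range interaction, driven by a constant field $E_N$. No gradient condition or attractiveness is assumed, and the invariant measures are unknown. For $E_N=E/N$, Bertini, Faggionato and Gabrielli proved that the stationary large deviations of the empirical density are governed by the equilibrium free energy, provided the transport coefficients are continuously differentiable. We remove this regularity assumption and extend the result to every sequence $E_N\to0$. When $NE_N$ is unbounded we need the mobility not to be affine near the mean density. We verify this for all rates if the interaction vanishes, and for almost all rates in general. The range of fields is optimal, since the conclusion can fail for any fixed nonzero field. The proof also gives the Euler hydrodynamic limit beyond shocks.

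## 1. Introduction

A lattice gas driven around a ring by a constant field $E$ reaches a steady state that carries a current. The standard microscopic model is the driven Kawasaki dynamics of Katz, Lebowitz and Spohn [15]. If the rates satisfy the gradient condition, the canonical Gibbs measures remain invariant. For general rates the invariant measure is unknown, and it is not even clear that its density is macroscopically homogeneous.

Bertini, Faggionato and Gabrielli [4] studied this model on the $d$-dimensional torus of side $N$, for fields of order $1/N$. For a constant field they showed that the stationary empirical density has the same large deviation rate function as in equilibrium. Their proof assumes that the mobility and the diffusion coefficient are $C^1$ on $[0,1]$, which is known for product measures [3].

The method of [4] is tied to the scale $1/N$. It transfers estimates from the reversible process, at an entropy cost of order $E^2Nt$ on a ring observed up to time $t$. For $|E|\ge1/N$, relaxation takes a time at least of order $N/|E|$. The cost is then comparable to the large deviation speed $N$ only if $E=O(1/N)$.

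We prove that in one dimension the conclusion holds whenever $E_N\to0$, however slowly. In particular, one may take the thermodynamic limit at fixed field first and let the field vanish afterwards. The opposite order, in which the limit $N\to\infty$ is taken at fixed $NE$ before $NE\to\infty$, leads to macroscopic variational problems, studied in [2] on the ring and in [5] with reservoirs. We also obtain the Euler hydrodynamic limit. The closest results we know of on that question concern attractive systems [1], or use compensated compactness [11]. The latter approach relies on explicit invariant measures and, in our notation, on $E_N\ll N^{-1/2}$.

The strategy is as follows. On the length scale $1/|E_N|$ the gas obeys a driven diffusion equation up to a small error. In these units the ring has length $L=N|E_N|$, which can be far larger than the inverse of that error. We therefore use only functionals of the *height function* whose derivative has total mass bounded independently of $L$. The error in their drift remains small whatever the value of $L$. One such functional is a smoothed uniform distance from a deterministic path. It gives the hydrodynamic limit and, with a feedback control, the lower bound. The upper bound uses the smallest free energy of a profile lying in a tube around the height function. This is a smoothed version of the taut string used in statistics [8], and we show that it is an approximate Lyapunov function at the exponential level.

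The microscopic estimates combine the nongradient method [20, 21] with a local entropy production bound in the spirit of [14, 10]. Since the height function is essential, we make no claim for $d\ge2$. We also do not know whether there are exceptional rates for which the mobility is affine on an interval.

## 2. The model

### 2.1. Gibbs measures

For a local function $U$ on $\{0,1\}^{\mathbb Z}$ let $U_x(\eta)=U(\eta_{\cdot+x})$, and let $\underline U=\sum_xU_x$ be the formal sum of its translates. Fix a translation invariant interaction $\Phi$ of finite range $r_0$. Denote by $H$ its formal Hamiltonian, and by $H_\Lambda$ the sum of the terms that meet $\Lambda$.

Let $\mu_\rho$ be the Gibbs measure of density $\rho\in[0,1]$. Let $f$ be the free energy, that is, the Legendre transform of the pressure, and let $\chi=1/f''$. We use the following standard facts; see [4, Section 2.2].

- The measure $\mu_\rho$ depends continuously on $\rho$, and its correlations decay exponentially, uniformly in $\rho$.
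- The function $f$ is continuous on $[0,1]$ and analytic in $(0,1)$, and $\chi(\rho)$ is comparable to $\rho(1-\rho)$.
- For local $U$ we have $\chi(\rho)\frac{d}{d\rho}\mu_\rho(U)=\sum_x\mu_\rho(U;\eta_x)$, where the semicolon denotes covariance.

We also use the equivalence of ensembles [6]. The canonical expectation of a local function $U$ in $[-\ell,\ell]$ with $K$ particles differs from $\mu_{K/(2\ell+1)}(U)$ by a quantity that vanishes as $\ell\to\infty$, uniformly in $K$ and in the boundary condition.

### 2.2. Kawasaki dynamics

The bond $\{x,x+1\}$ is labelled by $x$. Set $\nabla_xU(\eta)=U(\eta^{x,x+1})-U(\eta)$, where $\eta^{x,x+1}$ is obtained by exchanging $\eta_x$ and $\eta_{x+1}$, and set $\omega=\eta_0-\eta_1$. The symmetric rates are the translates $c_x$ of a strictly positive function $c$. We assume that $c$ depends only on the sites within distance $r_0$ of $\{0,1\}$ and that $c(\eta^{0,1})=c(\eta)e^{\nabla_0H(\eta)}$.

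The dynamics on $\mathbb Z/N\mathbb Z$ with field $E$ has generator
$$\mathcal L_E=\sum_xc_x^E\,\nabla_x,\qquad c_x^E=c_x\,e^{E\omega_x/2}.$$
Here $E$ is the microscopic field, written $E/N$ in [4]. We denote by $\nu^E_{N,K}$ the unique invariant measure with $K$ particles.

### 2.3. Transport coefficients

A *form* is a function $\theta$ such that $\theta(\eta^{0,1})=-\theta(\eta)$. Let $\mathcal X_\rho$ be the Hilbert space of forms with inner product $\langle\theta,\theta'\rangle_\rho=\frac12\mu_\rho(c\,\theta\theta')$, and let $\mathcal E=\{\nabla_0\underline G:G\text{ local}\}$. The mobility, the diffusion coefficient and its primitive are
$$\sigma(\rho)=\inf_G\|\omega+\nabla_0\underline G\|_\rho^2,\qquad D=\sigma f'',\qquad a(\rho)=\int_0^\rho D .$$
The function $\sigma$ is continuous on $[0,1]$. The function $D$ is continuous on $(0,1)$ and lies between two positive constants. For these facts see [19, 21] and [4, Section 3.1]. Hence for each $\delta>0$ there is $C_\delta$ such that
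$$|\sigma(\rho)-\sigma(\rho')|\le\delta+C_\delta(\rho-\rho')\,(a(\rho)-a(\rho')),\qquad\rho,\rho'\in[0,1].\tag{2.1}$$

A form $\theta\in\mathcal X_\rho$ is *closed* if, almost surely, $\sum_i\theta_{x_i}(\eta^{i-1})=0$ for every loop $\eta^0,\dots,\eta^n=\eta^0$ of exchanges across bonds $x_1,\dots,x_n$. We use the structure theorem of Varadhan and Yau [21]: *for $\rho\in(0,1)$, every closed form belongs to $\mathbb R\omega+\overline{\mathcal E}$.*

## 3. Main results

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathcal M=L^\infty(\mathbb T;[0,1])$ with the weak* topology. The empirical density $\pi^N(\eta)\in\mathcal M$ equals $\eta_x$ on $[x/N,(x+1)/N)$.

### 3.1. Hydrodynamic scaling limit

**Theorem 3.1.** *Let $E_N\to0$ and $NE_N\to+\infty$. Let $\eta(t)$ have generator $\mathcal L_{E_N}$ and deterministic initial condition such that $\pi^N(\eta(0))\to\gamma$. Let $U$ be the viscosity solution of*
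$$\partial_tU+\sigma(\partial_rU)=0,\qquad U(0,r)=\int_0^r\gamma .$$
*Then, for every $t>0$, $\pi^N(\eta(tN/E_N))$ converges in probability to $\partial_rU(t,\cdot)$.*

### 3.2. Stationary large deviation principle

Fix $\bar\rho\in(0,1)$ and integers $K_N$ with $\rho_N:=K_N/N\to\bar\rho$. Let $P_N^E$ be the law of $\pi^N$ under $\nu^E_{N,K_N}$. Set $f_{\bar\rho}(\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$ and
$$\mathcal F_{\bar\rho}(\gamma)=\begin{cases}\int_{\mathbb T}f_{\bar\rho}(\gamma(r))\,dr&\text{if }\int_{\mathbb T}\gamma=\bar\rho,\\+\infty&\text{otherwise.}\end{cases}$$

**Definition 3.2.** The density $\bar\rho$ is *nondegenerate* if there is no neighborhood of $\bar\rho$ on which $\sigma$ is affine.

This condition involves neither convexity nor differentiability of $\sigma$. Our main result is the following.

**Theorem 3.3.** *Let $E_N\to0$. If $NE_N$ is unbounded, assume that $\bar\rho$ is nondegenerate. Then for each closed $C\subset\mathcal M$ and each open $O\subset\mathcal M$,*
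$$\limsup_{N\to\infty}\frac1N\log P_N^{E_N}(C)\le-\inf_C\mathcal F_{\bar\rho},\qquad\liminf_{N\to\infty}\frac1N\log P_N^{E_N}(O)\ge-\inf_O\mathcal F_{\bar\rho}.$$

For $E_N=E/N$ this is the one-dimensional constant field theorem of [4], without Assumption 3.1 of that paper. For nondegenerate $\bar\rho$, a diagonal argument gives
$$\limsup_{E\to0}\,\limsup_{N\to\infty}\frac1N\log P_N^{E}(C)\le-\inf_C\mathcal F_{\bar\rho},$$
together with the corresponding lower bound. The next two statements concern the hypotheses.

**Proposition 3.4.** *If $\Phi=0$, then for all rates $c$ every density is nondegenerate. For arbitrary $\Phi$, the same holds for Lebesgue almost all rates $c$.*

Thus, for lattice gases reversible with respect to Bernoulli measures, Theorem 3.3 needs no hypothesis other than $E_N\to0$.

**Proposition 3.5.** *For each $E\ne0$ there are rates with $\Phi=0$ for which the conclusion of Theorem 3.3 fails with $E_N\equiv E$ and $\bar\rho=1/2$.*

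## 4. Nongradient tools

### 4.1. Additional notation

Set
$$\varepsilon=\max\{|E_N|,1/N\},\qquad\kappa=E_N/\varepsilon,\qquad L=\varepsilon N\ge1,\qquad m=\lfloor1/(20\varepsilon)\rfloor .$$
Then $|\kappa|\le1$, with equality if $L>1$. From now on time is speeded up by $\varepsilon^{-2}$. An integral without limits is a space integral over $[0,L]$, and primes on functions of space denote space derivatives. For a function $g$ on $\mathbb R$ we write $g_x=g(\varepsilon x)$.

Let $\mathcal H$ be the set of Lipschitz functions with $0\le h'\le1$ and $h(r+L)=h(r)+\rho_NL$. Let $\operatorname{osc}h$ be the oscillation of the periodic function $h(r)-\rho_Nr$.

The *height function* $h(t)\in\mathcal H$ interpolates linearly between values $h_x\in\varepsilon\mathbb Z$ with $h_x-h_{x-1}=\varepsilon\eta_x$. The exchange at $x$ changes $h_x$, and its periodic copies, by $-\varepsilon\omega_x$. We extend $\nabla_x$ to functions of $h$ accordingly. The increment $\Delta(t)=h(t)-h(0)$ is periodic and $1$-Lipschitz. We write $\mathbb P,\mathbb E$ for the process started from a fixed $h(0)$. All estimates are uniform in $h(0)$.

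Let $\mathsf e(\tilde c|c)=\tilde c\log(\tilde c/c)-\tilde c+c$, so that
$$\tilde c\,s\le\mathsf e(\tilde c|c)+c(e^s-1),\qquad s\in\mathbb R.\tag{4.1}$$
Let $\tau\le1$. A *perturbation* is the law $Q$ on $[0,\tau]$ of a chain started from $h(0)$ with rates $\varepsilon^{-2}\tilde c_x(t,h)$. We require that $\tilde c_x$ is continuous in $t$, equals $c_x$ when $\omega_x=0$, and lies between positive constants, which may depend on $N$. The *cost* of $Q$ is
$$\mathcal K=\varepsilon\operatorname{Ent}(Q|\mathbb P)=\varepsilon^{-1}\int_0^\tau\sum_x\mathbb E_Q\,\mathsf e(\tilde c_x|c_x^{E_N})\,dt .$$
Put $k_x=\mathbb E_Q\,\mathsf e(\tilde c_x|c_x)$. By (4.1), $\mathsf e(\tilde c_x|c_x)\le2\,\mathsf e(\tilde c_x|c^{E_N}_x)+C\varepsilon^2$. Therefore
$$\int_0^\tau\sum_{|x|\le4m}k_x\,dt\le C\varepsilon(1+\mathcal K).\tag{4.2}$$

If $Z$ is a function of $h(\tau)$ that is Lipschitz in the uniform norm, then tilting $\mathbb P$ by $e^{Z/\varepsilon}$ is a Doob transform. It defines a perturbation for which
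$$\varepsilon\log\mathbb E\,e^{Z/\varepsilon}=\mathbb E_QZ-\mathcal K .\tag{4.3}$$

### 4.2. Approximation of the current by a gradient

A local form $\theta$ *has potential* $A$ if $A$ is local and $c\theta=A-A_1$. The next lemma is a dual version of Varadhan's decomposition, uniform in the density. Divergence-free flows are used in a related way in [18], and patching over densities is a standard device; see [12].

**Lemma 4.1.** *For each $\delta>0$ there are a local function $G$ and a local form $\theta$ with potential $A$ such that, with $\xi=\omega+\nabla_0\underline G$, the four quantities*
$$\|\xi-\theta\|_\rho,\quad|\mu_\rho(A)-a(\rho)|,\quad|\langle\xi,\xi\rangle_\rho-\sigma(\rho)|,\quad|\langle\xi,\omega\rangle_\rho-\sigma(\rho)|$$
*are at most $\delta$ for all $\rho\in[0,1]$.*

*Proof. Step 1: an orthogonal decomposition.* If $\theta$ has potential $A$, then $\langle\theta,\nabla_0U\rangle_\rho=-\mu_\rho(A-A_1;U)$ for local $U$. Take $U=\sum_{|x|\le n}G_x$ and $U=\sum_{|x|\le n}x\eta_x$, and let $n\to\infty$. This gives
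$$\theta\perp\mathcal E,\qquad\langle\theta,\omega\rangle_\rho=\chi(\rho)\tfrac{d}{d\rho}\mu_\rho(A).\tag{4.4}$$

A *flow* is a finite family $\vartheta=(\vartheta^x)$ of local functions, with $\vartheta^x$ odd under the exchange at $x$. Set $\operatorname{div}\vartheta=\sum_xc_x\vartheta^x$ and $[\vartheta]=\sum_x(\vartheta^x)_{-x}$. By telescoping,
$$c\,[\vartheta]=\operatorname{div}\vartheta+B-B_1,\tag{4.5}$$
where $B$ is a finite combination of translates of the functions $c_x\vartheta^x$. In particular $\mu_\rho(B)=0$ for all $\rho$. By (4.4), the space $\mathcal C=\{[\vartheta]:\operatorname{div}\vartheta=0\}$ is orthogonal to $\omega$ and to $\mathcal E$.

Conversely, every form orthogonal to $\mathcal C$ is closed. Indeed, take a loop $\eta^0,\dots,\eta^n$ of configurations in an interval $\Lambda$, and a local function $\varphi$ of the sites outside $\Lambda$. The flow
$$\vartheta^x=\varphi\,e^{H_\Lambda}c_x^{-1}\sum_{i:\,x_i=x}\big(\mathbf 1\{\eta_\Lambda=\eta^{i-1}\}-\mathbf 1\{\eta_\Lambda=\eta^{i}\}\big)$$
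has zero divergence. The inner product of $[\vartheta]$ with a form is the integral of the sum of that form along the loop, multiplied by $\varphi$ and by a positive weight. Since $\varphi$ is arbitrary, the claim follows.

The structure theorem now yields, for $\rho\in(0,1)$,
$$\mathcal X_\rho=\mathbb R\xi^\rho\oplus\overline{\mathcal E}\oplus\overline{\mathcal C}.\tag{4.6}$$
Here $\xi^\rho$ is the component of $\omega$ orthogonal to $\mathcal E$, so that $\|\xi^\rho\|_\rho^2=\sigma(\rho)$.

*Step 2: a family of potentials.* Let
$$A^{(n)}(\eta)=\mathbf 1\{\eta_0=\dots=\eta_{n-1}=0\}\,e^{H(\eta)-H(\hat\eta)},$$
where $\hat\eta$ is obtained by deleting these $n$ sites and closing the gap. The energy difference is a local function.

In a large interval, the canonical expectations of $A^{(n)}$ and $A^{(n)}_1$ are the same ratio of partition functions, for every particle number and boundary condition. Solving the Poisson equation in that interval gives $A^{(n)}-A^{(n)}_1=\sum_xc_x\nabla_xU$, with $U$ local and a finite sum. By (4.5), some local form has potential $A^{(n)}+B$, where $\mu_\rho(B)\equiv0$.

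Similarly, $\mu_\rho(A^{(n)})$ is a limit of ratios of grand-canonical partition functions. By the Perron–Frobenius theorem,
$$\mu_\rho(A^{(n)})=z(\rho)^n,\qquad z=e^{f-\rho f'},\qquad z'=-\rho z/\chi .$$
Since $z=\mu_\rho(A^{(1)})$ is comparable to $1-\rho$, the function $-z'$ lies between positive constants. Thus $D/z'$ is a bounded continuous function of $z$ on a bounded open interval. Approximate it by polynomials, boundedly and locally uniformly, and integrate. For any $\delta'>0$ we obtain a local form $\theta^*$ whose potential has a mean $a^*(\rho)$ satisfying
$$|a^*-a|<\delta',\qquad\chi\,|(a^*)'-D|/\sqrt\sigma<\delta'\qquad\text{on }(0,1).$$
By (4.4) and (4.6), the second expression is the distance in $\mathcal X_\rho$ from $\omega-\theta^*$ to $\mathcal E+\mathcal C$.

*Step 3: patching.* Norms of local forms are continuous in $\rho$ and vanish at $\rho=0,1$. Hence there are a finite smooth partition of unity $(\varphi_i)$ on $[0,1]$, local functions $G^i$ and divergence-free flows $\vartheta_i$ such that
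$$\|\omega+\nabla_0\underline{G^i}-\theta^*-[\vartheta_i]\|_\rho<\delta'\qquad\text{for }\rho\in\operatorname{supp}\varphi_i .$$
Let $\bar\eta$ be the density in $[-n,n]$. Set $G=\sum_i\varphi_i(\bar\eta)G^i$, $\vartheta=\sum_i\varphi_i(\bar\eta)\vartheta_i$ and $\theta=\theta^*+[\vartheta]$.

For large $n$, $\vartheta$ is a divergence-free flow, so $\theta$ has a potential with mean $a^*$. An exchange modifies only two translates of $\bar\eta$, each by $O(1/n)$. Therefore
$$\xi-\theta=\sum_i\varphi_i(\bar\eta)\big(\omega+\nabla_0\underline{G^i}-\theta^*-[\vartheta_i]\big)+O(1/n).$$
The law of large numbers holds uniformly in $\rho$, so $\sup_\rho\|\xi-\theta\|_\rho\le2\delta'$ for large $n$. Finally, $\xi-\xi^\rho$ is the projection of $\xi-\theta$ on $\overline{\mathcal E}$, so its norm is at most $2\delta'$. This gives the last two bounds for small $\delta'$. ∎

### 4.3. Local entropy production

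Fix a perturbation $Q$. For an interval $I$ of at most $10m+1$ bonds, the *state on $I$* is $(h_y\bmod\varepsilon m)_{y\in I}$. It consists of one height modulo $\varepsilon m$ and the occupation numbers between the bonds of $I$. Let $\pi_I$ be the law under which the occupation numbers are distributed according to $\mu_{1/2}$ and the height is uniform and independent. Let $F_I$ be the density, with respect to $\pi_I$, of the state at time $t$ under $Q$.

Put $r_1=r_0+1$. If $[x-r_1,x+r_1]\subset I$, then $c_x\pi_I$ is invariant under the exchange at $x$, and we set
$$\mathcal D_x^I=\pi_I\big[c_x(\nabla_x\sqrt{F_I})^2\big].$$
This quantity is bounded by a constant and, by convexity, increases with $I$. Write $\mathcal D_x$ for its value when $I=[x-m,x+m]$. If $\varsigma$ is a function of the state on this interval that is odd under the exchange at $x$, the Schwarz inequality gives
$$|\mathbb E_Q[c_x\varsigma]|\le\big(\mathcal D_x\,\mathbb E_Q[c_x\varsigma^2]\big)^{1/2}.\tag{4.7}$$

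**Lemma 4.2.** *For all large $N$ and all perturbations, $\int_0^\tau\sum_{|x|\le m}\mathcal D_x\,dt\le C\varepsilon(1+\mathcal K)$.*

*Proof.* We use the index $n$ for $I=[-n,n]$, where $n\le 5m$. The entropy $S_n=\pi_n(F_n\log F_n)$ lies in $[0,Cm]$. For $t>0$ every attainable state has positive probability, and
$$\varepsilon^2\,\frac{dS_n}{dt}=2\sum_{|x|\le n}\mathbb E_Q[\tilde c_x\log X],$$
where $X^2$ is the ratio of the values of $F_n$ after and before the exchange at $x$.

If $|x|\le n-r_1$, then (4.1) gives
$$2\,\mathbb E_Q[\tilde c_x\log X]\le2k_x+2\,\mathbb E_Q[c_x(X-1)]=2k_x-\mathcal D_x^n .$$

Now let $n-r_1<|x|\le n\le4m$. Then $X$ is a function of the state on $[-n-r_1,n+r_1]$, and the exchange turns it into $1/X$. Moreover $\mathbb E_QX^2\le C$, because changing one height changes $\pi_n$ by a bounded factor. By (4.1),
$$\mathbb E_Q[\tilde c_x\log X]\le\varepsilon^{-1}k_x+\varepsilon^{-1}\mathbb E_Q[c_x(X^\varepsilon-1)].$$
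In the last term, group the states into pairs related by the exchange. Let $F$ be the value of $F_{n+r_1}$ at the state where $X\ge1$, and let $F^*$ be its value at the other state. The pair contributes $c_x\pi_{n+r_1}$ times
$$\frac{1-X^{-\varepsilon}}{\varepsilon}\big[F(X^\varepsilon-1)+F-F^*\big]\le\varepsilon FX^2+2X\sqrt F\,|\sqrt F-\sqrt{F^*}| .$$
Hence $\mathbb E_Q[\tilde c_x\log X]\le\varepsilon^{-1}k_x+C\varepsilon+C(\mathcal D_x^{n+r_1})^{1/2}$.

Set $n_x=\max\{2m,|x|+2r_1\}$, $b_x=(4m-n_x)_+$ and $\bar{\mathcal D}_x=\mathcal D_x^{n_x}$. Summing the two bounds with weights $4m-n$ and using monotonicity in $I$, we get
$$\varepsilon^2\frac d{dt}\sum_{n=2m}^{4m}(4m-n)S_n\le\sum_{|x|\le4m}\Big[-\tfrac12b_x^2\bar{\mathcal D}_x+C(b_x+1)\bar{\mathcal D}_x^{1/2}+Cm^2k_x\Big]+Cm .$$
The right-hand side is at most $-\frac14\sum b_x^2\bar{\mathcal D}_x+Cm^2\sum k_x+Cm$. For $|x|\le m$ we have $b_x=2m$ and $\bar{\mathcal D}_x\ge\mathcal D_x$. It remains to integrate in time and use (4.2). ∎

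For a periodic Lipschitz function $w\ge0$ let $\|w\|_*=\int(w+|w'|)$. Divide the ring into intervals having between $m$ and $2m$ bonds. The sum of the maxima of $w$ over these intervals is at most $C\|w\|_*$. Applying Lemma 4.2 to each interval gives
$$\int_0^\tau\varepsilon\sum_xw_x\mathcal D_x\,dt\le C\|w\|_*\,\varepsilon^2(1+\mathcal K),\tag{4.8}$$
with a constant that does not depend on $L$.

Let $\rho_x$ be the average of $\eta_{x+y}$ over $1\le|y|\le\ell$. In the rest of this section, $o(1)$ denotes a quantity that vanishes when $N\to\infty$ and then $\ell\to\infty$, uniformly in $Q$ and in the other data.

**Lemma 4.3 (One block estimate).** *Fix a local function $U$ and $M>0$. Let $\|w\|_*\le M$, and let $\phi_x(t,h)$ satisfy $|\phi_x|\le w_x$ and $\varepsilon\sum_x|\phi_{x+1}-\phi_x|=o(1)$, uniformly in $t$ and $h$. Then*
$$\mathbb E_Q\int_0^\tau\varepsilon\sum_x\phi_x\,[U_x-\mu_{\rho_x}(U)]\,dt=o(1)(1+\mathcal K).$$

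*Proof.* This is the argument of [13], with weights. For fixed $j$, summation by parts replaces $U_x$ by its average over $[x-j,x+j]$, with an error $o(1)$. Let $R=|(2j+1)^{-1}\sum_{|y|\le j}U_y-\mu_{\rho_0}(U)|$. The Poincaré inequalities for the finitely many canonical measures $\nu$ on $[-\ell,\ell]$ give
$$\mathbb E_QR_x\le2\max_\nu\nu(R)+C_\ell\sum_{|y-x|\le\ell}\mathcal D_y .$$
The second term is negligible by (4.8). By the equivalence of ensembles, the first vanishes as $\ell\to\infty$ and then $j\to\infty$. ∎

**Lemma 4.4.** *For all $b,B>0$ there is $\tau_0>0$ such that, for large $N$, all $t\le\tau_0$ and all $r$,*
$$\mathbb E\big[e^{B|\Delta(t,r)|/\varepsilon};\,|\Delta(t,r)|>b\big]\le1 .$$

*Proof.* We may assume $b\le1/20$. Let $\bar\Delta$ be the average of $\Delta_x(t)$ over $|\varepsilon x-r|\le b/8$. It differs from $\Delta(t,r)$ by at most $b/8$.

Under a perturbation, $\frac d{dt}\mathbb E_Qh_x=-\varepsilon^{-1}\mathbb E_Q[\tilde c_x\omega_x]$. By (4.1) and (4.7),
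$$|\mathbb E_Q[\tilde c_x\omega_x]|\le(k_x+\mathcal D_x)/s+Cs,\qquad0<s\le1 .$$
Take $s=\varepsilon R$, with $R$ a constant. Then (4.2) and Lemma 4.2 give $|\mathbb E_Q\bar\Delta|\le C(1+\mathcal K)/(bR)+CRt$. Choose $R$ large and then $\tau_0$ small. By (4.3), $\mathbb E\,e^{\pm2B\bar\Delta/\varepsilon}\le e^{Bb/(2\varepsilon)}$. Thus $\mathbb E\,e^{2B|\Delta(t,r)|/\varepsilon}\le e^{Bb/\varepsilon}$ for large $N$, which implies the claim. ∎

### 4.4. Convex functionals of the height

Fix $\alpha\ge1$, $M\ge1$, and a smooth convex increasing function $\Gamma$ on $[0,\infty)$ that vanishes at $0$ and is affine for large arguments.

The *data* of the next statement are $h(0)$, a number $\beta>0$, a function $g\in\mathcal H\cap C^2$, a continuous periodic function $v$, and a Lipschitz function $Z$ of $h(\tau)$. We set
$$W(s)=\Gamma(\beta\cosh\alpha s),\qquad u=h(0)-g,\qquad w=\beta\cosh\alpha u,\qquad p=W'(u).$$
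We require that $|g''|$, $|v|$ and $\int w$ are at most $M$ and that, with $\Delta=\Delta(\tau)$,
$$Z\le\int\big[W(u+\Delta-\tau v)-W(u)\big],\qquad Z\le M+M\log\Big(1+\int we^{\alpha|\Delta|}\Big).\tag{4.9}$$
For a function $S(r,\rho)$ define
$$\mathcal A(S)=\int\max_{\rho\in[0,1]}\Big\{p\,\big[(a(g'))'-\kappa\sigma(\rho)-v\big]+S\,\sigma(\rho)-W''(u)\,(\rho-g')\,(a(\rho)-a(g'))\Big\}.$$

**Proposition 4.5.** *Let $\delta>0$ and let $\tau_0$ be small enough, depending on $\alpha,M,\Gamma,\delta$. Then the following hold for all large $N$, uniformly in $\tau\in[\tau_0/2,\tau_0]$ and in the data.*

*(i) For $0<s\le1/(1+\delta)$,*
$$\mathbb E\,e^{sZ/\varepsilon}\le\exp\{s\tau(\mathcal A(p^2)+\delta)/\varepsilon\}.$$

*(ii) Assume $\sigma(g')\ge1/M$. Let $q$ be periodic, with $|q|$, $|q'|$ and $\int|q|$ at most $M$, and set*
$$V(r,\rho)=q\,\sigma(g')/\max\{\sigma(\rho),\sigma(g')\}.$$
*There is a perturbation $Q$ such that*
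$$\mathbb E_QZ\le\tau\big(\mathcal A(-2pV)+\delta\big),\qquad\mathcal K\le\tau\Big(\int q^2\sigma(g')+\delta\Big).$$

*Proof.* We use parameters $b\le1/200$, $B$ and $\delta_1$, and take $G,\xi,\theta,A$ from Lemma 4.1 with accuracy $\delta_1$. Constants $C$ depend only on the model and on $\alpha,M,\Gamma$. Constants in $O(\cdot)$ may also depend on $\delta_1$ and $\ell$. We have $|w'|\le\alpha w$, hence $w\le\|w\|_*\le C$. We also have $|W^{(j)}(u+s)|\le Cwe^{\alpha|s|}$ for $j\le3$.

*Step 1: truncation.* Let $\Theta$ be a smooth function of period $\varepsilon m$ that equals the identity on $[-1/100,1/100]$ and has derivatives bounded uniformly in $N$. Set
$$P_x=W'(u_x+\Theta(\Delta_x))\,\Theta'(\Delta_x),\qquad\Psi=\varepsilon\sum_xW(u_x+\Theta(\Delta_x))-\varepsilon^2\sum_xP_xG_x .$$
Let $Y=\int we^{\alpha|\Delta|}\mathbf 1\{|\Delta|>b\}$, evaluated at time $\tau$. Use the first bound in (4.9) when $Y\le1$, and the second when $Y>1$. This gives
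$$Z\le\Psi(\tau)-\Psi(0)-\tau\int pv+C\tau(b+\tau)+C\log(1+Y/M)+O(\varepsilon).\tag{4.10}$$

If $\tau_0$ is small in terms of $\alpha$, $b$ and $B$, Lemma 4.4 gives
$$\mathbb E\big(1+e^{\alpha|\Delta(t,r)|}\mathbf 1\{|\Delta(t,r)|>b\}\big)^{B/\varepsilon}\le2\qquad\text{for all }t\le\tau\text{ and all }r.$$
Jensen's inequality for the probability density $w/\int w$ then gives $\mathbb E(1+Y/M)^{B/\varepsilon}\le2$. By the entropy inequality, every perturbation satisfies
$$\mathbb E_Q\log(1+Y/M)+Q(|\Delta(t,r)|>b)\le C(\mathcal K+\varepsilon)/B .\tag{4.11}$$

*Step 2: the drift of $\Psi$.* Since $|P_{x+1}-P_x|\le C\varepsilon w_x$, we have
$$\varepsilon^{-2}\nabla_x\Psi=-P_x\xi_x+O(\varepsilon w_x).$$
Let $\hat P_x$ be the average of $P_{x+y}$ over $1\le|y|\le\ell$. It is not changed by the exchange at $x$. Hence $\varsigma_x=\varepsilon^{-2}\nabla_x\Psi+\hat P_x\theta_x$ is odd under that exchange. It is a function of the state on $[x-m,x+m]$, and $|\varsigma_x|\le Cw_x(|\xi_x-\theta_x|+O(\varepsilon))$.

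The derivative of $\mathbb E_Q\Psi$ is the expectation of $T_1+T_2+T_3+T_4$, where
$$T_1=\sum_xc_x\varsigma_x,\qquad T_2=-\sum_x\hat P_xc_x\theta_x,$$
$$T_3=\varepsilon^{-2}\sum_x(c_x^{E_N}-c_x)\nabla_x\Psi,\qquad T_4=\varepsilon^{-2}\sum_x(\tilde c_x-c_x^{E_N})\nabla_x\Psi .$$
We write $T\sim T'$ if $|\mathbb E_Q\int_0^\tau(T-T')\,dt|\le(C\delta_1+o(1))(1+\mathcal K)$.

By (4.7), (4.8) and Lemma 4.3 applied to $c(\xi-\theta)^2$,
$$\Big|\mathbb E_Q\int_0^\tau T_1\,dt\Big|\le C(1+\mathcal K)^{1/2}\big(\delta_1^2+o(1)(1+\mathcal K)\big)^{1/2}.$$
Thus $T_1\sim0$.

Summation by parts gives $T_2=-\varepsilon\sum_x\phi_xA_x$, with $\phi_x=(\hat P_x-\hat P_{x-1})/\varepsilon$. Here $|\phi_x|\le Cw_x$ and $|\phi_{x+1}-\phi_x|\le Cw_x/\ell$. Expanding the rates gives $T_3=-\frac12\kappa\varepsilon\sum_xP_xc_x\omega_x\xi_x+O(\varepsilon)$. By Lemmas 4.3 and 4.1,
$$T_2\sim-\varepsilon\sum_x\phi_x\,a(\rho_x),\qquad T_3\sim-\kappa\varepsilon\sum_xP_x\,\sigma(\rho_x).$$

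For (i), let $Q$ be arbitrary. Applying (4.1) with $s=\nabla_x\Psi/\varepsilon$ gives
$$T_4\le\varepsilon^{-1}\sum_x\mathsf e(\tilde c_x|c_x^{E_N})+\tfrac12\varepsilon\sum_xP_x^2c_x\xi_x^2+O(\varepsilon).$$
The first term contributes exactly $\mathcal K$. The second is $\sim\varepsilon\sum_xP_x^2\sigma(\rho_x)$.

For (ii), choose $\tilde c_x=c_x^{E_N}e^{\varepsilon V_x\xi_x}$ with $V_x=V(\varepsilon x,\rho_x)$. Then
$$T_4=-\varepsilon\sum_xP_xV_xc_x\xi_x^2+O(\varepsilon)\sim-2\varepsilon\sum_xP_xV_x\,\sigma(\rho_x).$$
Lemma 4.3 applies here because $\sigma$ is uniformly continuous. The cost per unit time is $\frac12\varepsilon\sum_xV_x^2c_x\xi_x^2+O(\varepsilon)$. Since $\|q^2\|_*\le C$ and $V^2\sigma(\rho)\le q^2\sigma(g')$, the same lemma gives
$$\mathcal K\le\tau\int q^2\sigma(g')+C\delta_1+o(1)(1+\mathcal K).\tag{4.12}$$

*Step 3: conclusion.* Another summation by parts gives
$$-\varepsilon\sum_x\phi_xa(\rho_x)=\sum_x\hat P_x\big[a(g'_{x+1})-a(g'_x)\big]-\varepsilon\sum_x\phi_x\big[a(\rho_x)-a(g_x')\big].$$
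In all the sums that remain after the replacements, the term at $x$ is bounded by $C\varepsilon w_x$. If $|\Delta_x|\le b$, then $P_y=W'(h_y-g_y)$ for $|y-x|\le\ell+1$, and therefore
$$|P_x-p_x|+|\hat P_x-p_x|+|\phi_x-W''(u_x)(\rho_x-g'_x)|\le(Cb+O(\varepsilon))\,w_x .$$
The terms with $|\Delta_x|>b$ are controlled by (4.11). Maximize over $\rho_x$, replace the Riemann sums by integrals, and use (4.10). In case (i) we obtain
$$\mathbb E_QZ\le\tau\mathcal A(p^2)+\mathcal K+C\tau(b+\tau)+C\mathcal K/B+(C\delta_1+o(1))(1+\mathcal K).$$
In case (ii) the first two terms are replaced by $\tau\mathcal A(-2pV)$.

Now choose, in this order, $b$ small, $B$ large, $\tau_0$ small, $\delta_1$ small compared with $\delta\tau_0$, $\ell$ large and $N$ large. In case (i) we get $\mathbb E_QZ\le\tau(\mathcal A(p^2)+\delta)+(1+\delta)\mathcal K$ for every $Q$, and (4.3) applied to $sZ$ concludes the proof. In case (ii), (4.12) gives the bound on $\mathcal K$. In particular $\mathcal K\le C\tau$, and the bound on $\mathbb E_QZ$ follows. ∎

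Every time interval of length at least $1$ can be divided into steps of equal length $\tau\in[\tau_0/2,\tau_0]$. We shall iterate the proposition over such steps by the Markov property.

## 5. Hydrodynamic limit

### Reference paths

**Lemma 5.1.** *Let $\mathcal B$ be a bounded subset of $C^\infty(\mathbb T)$ whose elements take values in a compact interval $J\subset(0,1)$. Let $\delta\in(0,1)$ and $\kappa'\in\{\kappa,-\kappa\}$. Every $g(0)\in\mathcal H$ with $g'(0,L\,\cdot)\in\mathcal B$ is the initial point of a smooth path $g(t)\in\mathcal H$, with $g'\in J$, that has the following properties.*

*(a) We have $|\partial_tg-D(g')g''+\kappa'\sigma(g')|\le\delta$ and*
$$\int_0^\infty\!\!\int D(g')f''(g')\,(g'')^2\,dt\le(1+\delta)\int f_{\bar\rho}(g'(0)).$$

*(b) The quantities $|\partial_tg|$, $|g''|$ and $\int|g''|$ are bounded in terms of $\mathcal B$. Each higher derivative is bounded in terms of $\mathcal B$ and $\delta$. These bounds are uniform in $t$ and $N$.*

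*(c) Under the hypotheses of Theorem 3.3, for each $\zeta\in(0,1)$ there is $T\ge1$ such that $\operatorname{osc}g(TL)\le\zeta L$ for all small $\delta$ and large $N$.*

*Proof.* Choose smooth functions $\hat D$ and $\hat\sigma$ uniformly close to $D$ on $J$ and to $\sigma$ on $[0,1]$, respectively. Solve
$$\partial_tg=\hat D(g')g''-\kappa'\hat\sigma(g').$$
We use the classical theory of uniformly parabolic equations [16]. The maximum principle keeps $g'$ in $J$ and bounds $\partial_tg$. The equation then bounds $g''$, independently of the approximation. Since $g''$ solves a linear parabolic equation in divergence form, $\int|g''|$ does not increase. Local Schauder estimates bound the higher derivatives. This proves (b) and the first part of (a). The second part follows from $\frac d{dt}\int f_{\bar\rho}(g')=-\int\hat D(g')f''(g')(g'')^2$.

We turn to (c). The energy estimate for $\int(g'-\rho_N)^2$ gives $\operatorname{osc}g(t)\le Le^{-t/(CL^2)}$, which suffices for bounded $L$. We may therefore assume that $|\kappa'|=1$ and that $\bar\rho$ is nondegenerate. The periodic function $U=g-\rho_Nr+t\kappa'\hat\sigma(\rho_N)$ solves
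$$\partial_tU=\hat D(g')U''-S(U'),\qquad S(k)=\kappa'[\hat\sigma(\rho_N+k)-\hat\sigma(\rho_N)].$$

By nondegeneracy, there are arbitrarily short chords of the graph of $\sigma$, with endpoints on opposite sides of $\bar\rho$, that miss $(\bar\rho,\sigma(\bar\rho))$. Hence we can choose $k_-<0<k_+$ with $|k_\pm|<\zeta/4$, convex weights $s_\pm$ with $s_-k_-+s_+k_+=0$, and $s_0>0$, such that
$$|s_-S(k_-)+s_+S(k_+)|\ge s_0$$
for all small $\delta$ and large $N$. Replacing $U$ by $-U$ and $S(k)$ by $-S(-k)$ if necessary, we assume that this combination is at most $-s_0$.

Suppose that $\operatorname{osc}g(t_1)>\zeta L$. The function $U$ solves a linear parabolic equation with smooth bounded drift $-S(U')/U'$. Run the associated diffusion backwards from a maximum point of $U(t_1)$. Along it $U$ is a bounded continuous martingale, so with positive probability it never drops by $\zeta L/2$. Since $\min U(t)$ is nondecreasing, there is a continuous curve $y(t)$ such that
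$$U(t,y(t))>\min U(t)+\zeta L/2,\qquad t\le t_1 .$$

For $|k|<\zeta/4$ let $m_k(t)$ be the minimum of $U(t,r)-kr$ over $r\in[y(t),y(t)+L]$. By the last inequality it is attained only at interior points. At such points $U'=k$ and $U''\ge0$, so $m_k(t)+tS(k)$ is nondecreasing. Thus $s_-m_{k_-}+s_+m_{k_+}$ grows at rate at least $s_0$.

On the other hand, this combination stays within $\zeta L/4$ of $\min U(t)$, which varies by at most $L$. Therefore $s_0t_1\le2L$, and any $T>2/s_0$ will do. ∎

### Comparison with a reference path

For a periodic $1$-Lipschitz function $u$ set $\Xi(u)=\alpha^{-1}\log\int\cosh\alpha u$. Then
$$-\alpha^{-1}\log(2e\alpha)\le\Xi(u)-\|u\|_\infty\le\alpha^{-1}\log L .\tag{5.1}$$

Given a smooth path $g$ and $\lambda\in(0,1]$, we apply Proposition 4.5 to a step $[t,t+\tau]$ with the function $g(t)$ and with
$$\Gamma(y)=y,\qquad\beta=\frac{\lambda}{\alpha\int\cosh\alpha u},\qquad v=\frac{g(t+\tau)-g(t)}\tau,$$
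$$Z=\lambda\big[\Xi(h(t+\tau)-g(t+\tau))-\Xi(u)\big].\tag{5.2}$$
The first bound in (4.9) follows from $\log y\le y-1$. The second holds with $M$ depending only on $\alpha$, $\lambda$ and $\sup|\partial_tg|$. Moreover,
$$\int|p|\le\lambda,\qquad|p|\le2\alpha\lambda,\qquad W''(u)\ge\alpha|p| .\tag{5.3}$$

**Proposition 5.2.** *Let $g$ be given by Lemma 5.1 with $\kappa'=\kappa$, and let $\zeta>0$. There is $c_0=c_0(\mathcal B,\delta,\zeta)>0$ such that, for large $N$ and all $t\ge1$,*
$$\mathbb P\big(\|h(t)-g(t)\|_\infty>\|h(0)-g(0)\|_\infty+5\delta t+3\zeta L\big)\le e^{-c_0N}.$$

*Proof.* Choose $\alpha\ge C_\delta$ so large that both bounds in (5.1) are at most $\zeta L$ in absolute value, for all $L\ge1$. For small $\tau$ we have $|v-\partial_tg|\le\delta$. By Lemma 5.1(a), (2.1) and (5.3),
$$\mathcal A(p^2)\le\int(3\delta|p|+Cp^2)\le3\lambda\delta+C\alpha\lambda^2\le4\lambda\delta$$
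if $\lambda$ is small. Proposition 4.5(i), with accuracy $\lambda\delta$, gives $\mathbb E\,e^{Z/(2\varepsilon)}\le e^{5\lambda\delta\tau/(2\varepsilon)}$. Iterate this bound and apply the exponential Chebyshev inequality. The probability that $\Xi(h-g)$ increases by more than $5\delta t+\zeta L$ is at most $e^{-\lambda\zeta N/2}$. Now use (5.1). ∎

### Conclusion

Given $h(0)$ and $\zeta\in(0,1)$, let $\tilde h$ be a mollification of $h(0)$ at scale $\zeta L$, and set
$$g(0,r)=(1-\zeta)\,\tilde h(r)+\zeta\,(h(0,0)+\rho_Nr).\tag{5.4}$$
Then $\|h(0)-g(0)\|_\infty\le2\zeta L$, and Lemma 5.1 applies with $\mathcal B$ depending only on $\zeta$ and $\bar\rho$.

*Proof of Theorem 3.1.* The statement is trivial if $\gamma$ has mass $0$ or $1$. Otherwise normalize $h(0,0)=0$ and let $g$ start from (5.4). The functions $L^{-1}g(Lt,Lr)$ are uniformly Lipschitz. Since $L\to\infty$, Lemma 5.1(a) shows that each limit point $\hat U$ satisfies $-\delta\le\partial_t\hat U+\sigma(\partial_r\hat U)\le\delta$ in the viscosity sense. The comparison principle for continuous Hamiltonians [7] gives $|\hat U-U|\le2\zeta+\delta t$. Apply Proposition 5.2 at time $tL$, which is microscopic time $tN/E_N$, and let $\delta$ and $\zeta$ tend to zero. ∎

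**Corollary 5.3.** *Under the hypotheses of Theorem 3.3, for each $\zeta>0$ there are $T\ge1$ and $c_0>0$ such that $\mathbb P(\operatorname{osc}h(TL)>\zeta L)\le e^{-c_0N}$ for large $N$ and all $h(0)$.*

*Proof.* Start $g$ from (5.4), take $T$ from Lemma 5.1(c), and choose a small $\delta\le\zeta/(5T)$. By Proposition 5.2, $\operatorname{osc}h(TL)\le13\zeta L$ outside an event of probability at most $e^{-c_0N}$. Replace $\zeta$ by $\zeta/13$. ∎

## 6. Stationary large deviation principle

In this section we prove Theorem 3.3. We write $\nu=\nu^{E_N}_{N,K_N}$.

### 6.1. Upper bound

Fix $s,\zeta\in(0,1)$ and $n\ge1$. Define $\tilde f\in C^2(\mathbb R)$ by $\tilde f(\bar\rho)=\tilde f'(\bar\rho)=0$ and $\tilde f''=s\min\{f'',n\}$, with the convention that $f''=+\infty$ outside $(0,1)$. Since $D=\sigma f''$ is bounded below, there is $c_1>0$ such that
$$D/\tilde f''\ge\sigma+c_1\quad\text{on }(0,1).\tag{6.1}$$
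Set $R=\tilde f'(1)-\tilde f'(0)$ and $M_0=R/\zeta+1$.

Let $\alpha\ge2/\zeta$ be so large that $2Le^{-\alpha\zeta L/2}\le1$ for all $L\ge1$. Choose $\Gamma$ as in Section 4.4, equal to $-\alpha^{-1}\log(1-y)$ as long as this expression is at most $R+2$. Take $\beta=e^{-\alpha\zeta L}$. The resulting function $W$ is a soft wall at distance about $\zeta L$ from the origin. For $h\in\mathcal H$ define
$$\mathcal V(h)=\min_g\int\big[\tilde f(g')+W(h-g)\big],$$
where $g$ ranges over the locally $H^1$ functions with $g(r+L)=g(r)+\rho_NL$. The minimum exists by convexity and coercivity. Adding a constant to $h$ does not change $\mathcal V$, so $\mathcal V$ defines a nonnegative function of the particle configuration.

**Lemma 6.1.** *Let $g$ be the minimizer for $h\in\mathcal H$, and let $u=h-g$, $p=W'(u)$ and $w=\beta\cosh\alpha u$. Then $g\in\mathcal H\cap C^2$, $g''$ is bounded uniformly in $h$ and $N$, and*
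$$p=-\tilde f''(g')g'',\qquad W''(u)\ge\alpha(|p|+p^2),\qquad\|u\|_\infty\le2\zeta L,$$
$$\int|p|\le M_0,\qquad\int w\le M_0+1 .$$
*Moreover, $\mathcal V$ is $M_0$-Lipschitz on $\mathcal H$ in the uniform norm.*

*Proof.* The Euler–Lagrange equation is $(\tilde f'(g'))'=-p$, so $g\in C^2$. On a component of $\{g'>1\}$ the function $u$ decreases, so $\tilde f'(g')$ is convex there. But it exceeds its values at the endpoints, which is impossible. The set $\{g'<0\}$ is excluded in the same way. Thus $g\in\mathcal H$ and $|u'|\le1$.

Since $\int p=0$, the function $u$ has zeros. On each component $I$ of $\{u\ne0\}$ the sign of $p$ is constant, so $\int_I|p|\le R$. It follows that $W(u)\le W(0)+R\le R+1$. Hence only the logarithmic part of $\Gamma$ is involved, and $1-w\ge e^{-\alpha(R+1)}$. The inequality $|p|\le w/(1-w)$ now bounds $p$ and $g''$, and $w\le1$ gives $|u|\le2\zeta L$. Since $\Gamma''=\alpha(\Gamma')^2$ in this range,
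$$W''(u)=\alpha p^2+\alpha^2w\,\Gamma'(w)\ge\alpha(p^2+|p|).$$

A component on which $|u|$ exceeds $\zeta L/2$ has length at least $\zeta L$, so there are at most $1/\zeta$ such components in a period. On the other components, $|p|\le2e^{-\alpha\zeta L/2}$. This proves $\int|p|\le M_0$. The bound on $\int w$ follows from $w\le|p|+\beta$.

Finally, joint convexity gives $\mathcal V(\tilde h)\ge\mathcal V(h)+\int p\,(\tilde h-h)$ for all $h,\tilde h\in\mathcal H$. This implies the Lipschitz bound. ∎

**Proposition 6.2.** *Let $0<\delta\le c_1$ and $0<s_1\le1/(1+\delta)$. If also $\alpha\ge C_\delta$, then for large $N$ and all $t\ge1$,*
$$\mathbb E\,e^{s_1\mathcal V(h(t))/\varepsilon}\le\exp\big\{s_1[\mathcal V(h(0))+(M_0+1)\delta t]/\varepsilon\big\}.$$

*Proof.* We apply Proposition 4.5(i) with $g$ the minimizer for $h(0)$, $v=0$ and $Z=\mathcal V(h(\tau))-\mathcal V(h(0))$. The first bound in (4.9) holds because $g$ is a competitor for $h(\tau)$.

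For the second bound, let $B\ge0$ and $\Delta^B=\operatorname{sign}(\Delta)(|\Delta|-B)_+$. The function $h(0)+\Delta^B$ is the pointwise median of $h(0)$ and $h(\tau)\pm B$, so it belongs to $\mathcal H$. By Lemma 6.1,
$$Z\le M_0B+\int\big[W(u+\Delta^B)-W(u)\big]\le M_0B+Ce^{-\alpha B}\int we^{\alpha|\Delta|}.$$
It suffices to choose $e^{\alpha B}=1+\int we^{\alpha|\Delta|}$.

Next we estimate $\mathcal A(p^2)$. By Lemma 6.1 and (6.1),
$$p\,(a(g'))'\le-p^2(\sigma(g')+c_1).$$
This also holds where $g'\in\{0,1\}$, since there $g''=p=0$. By (2.1) and the lower bound on $W''(u)$, the integrand of $\mathcal A(p^2)$ is at most
$$-\kappa p\,\sigma(g')-c_1p^2+\delta(|p|+p^2).$$
The field drops out after integration, because $p\,\sigma(g')=-\sigma(g')\tilde f''(g')g''$ is the derivative of a periodic function. Hence $\mathcal A(p^2)\le\delta M_0$, and the claim follows by iteration. ∎

*Proof of the upper bound.* Take $T$ and $c_0$ from Corollary 5.3 applied with $\zeta/2$. Fix $s_1\in(s,1)$. Choose $\delta$ as in Proposition 6.2 and so small that
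$$(M_0+1)\,\delta\,T<c_0(1-s/s_1).$$
Only then choose $\alpha$. This order is legitimate because $M_0$, $T$ and $c_0$ do not depend on $\alpha$.

If $\operatorname{osc}h\le\zeta L/2$, an affine competitor gives $\mathcal V(h)\le L\tilde f(\rho_N)+1/\alpha\le\zeta L$ for large $N$. On the complementary event we use Hölder's inequality, Proposition 6.2 and Corollary 5.3. For large $N$ and every $h(0)$ we obtain
$$\mathbb E\,e^{s\mathcal V(h(TL))/\varepsilon}\le e^{\zeta N}+\tfrac12\,e^{s\mathcal V(h(0))/\varepsilon}.$$
Integration with respect to the invariant measure gives $\nu(e^{s\mathcal V/\varepsilon})\le2e^{\zeta N}$.

Let a star denote the Legendre transform of a function restricted to $[0,1]$, and let $\varphi\in C^1(\mathbb T)$. Since $\|h-g\|_\infty\le2\zeta L$, an integration by parts gives
$$\frac{s\mathcal V(h)}L\ge\frac1L\int s\tilde f(g')\ge\int_{\mathbb T}\varphi\,\pi^N-\int_{\mathbb T}(s\tilde f)^*(\varphi)-\Big(2\zeta+\frac1N\Big)\|\varphi'\|_\infty .$$
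Let $N\to\infty$, then $\zeta\downarrow0$, and finally $s\uparrow1$ and $n\uparrow\infty$. In the last limit $s\tilde f\to f_{\bar\rho}$ uniformly on $[0,1]$. Therefore
$$\limsup_{N\to\infty}\frac1N\log\nu\Big(\exp\Big\{N\int_{\mathbb T}\varphi\,\pi^N\Big\}\Big)\le\int_{\mathbb T}f_{\bar\rho}^*(\varphi).$$
Since $\mathcal M$ is compact, [9, Theorem 4.5.3] gives the upper bound with rate function
$$\sup_\varphi\int_{\mathbb T}\big[\varphi\gamma-f_{\bar\rho}^*(\varphi)\big]=\int_{\mathbb T}f_{\bar\rho}(\gamma).$$
The mass of $\pi^N$ is $\rho_N\to\bar\rho$, so this function may be replaced by $\mathcal F_{\bar\rho}$. ∎

### 6.2. Lower bound

As in [4], the fluctuation is produced by reversing in time the relaxation in the opposite field. Here we keep the process close to that path by the feedback control of Proposition 4.5(ii).

*Proof of the lower bound.* Mollification and convex combination with $\bar\rho$ do not increase $\mathcal F_{\bar\rho}$. It therefore suffices to prove the bound $-\mathcal F_{\bar\rho}(\gamma)$ for smooth $\gamma\in O$ with mass $\bar\rho$ and values in $(0,1)$.

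Fix $\zeta\in(0,1)$. Let $\tilde g$ be the path of Lemma 5.1 with $\kappa'=-\kappa$ and $\tilde g'(0,r)=\gamma(r/L)+\rho_N-\bar\rho$. Take $T$ from part (c) of that lemma, and set
$$g(t)=\tilde g(TL-t),\qquad q=f''(g')g'' .$$
Since $q\,\sigma(g')=D(g')g''$, Lemma 5.1(a) becomes
$$|\partial_tg-D(g')g''+(\kappa+2q)\sigma(g')|\le\delta,\qquad\int_0^{TL}\!\!\int q^2\sigma(g')\,dt\le(1+\delta)\int f_{\bar\rho}(\tilde g'(0)).\tag{6.2}$$
By Lemma 5.1(b), $3+2|q|\le C_1$ for a constant $C_1$ that does not depend on $\delta$ or $N$.

Suppose that $\operatorname{osc}h(0)\le\zeta L$. After adding a constant to $g$ we have $\|h(0)-g(0)\|_\infty\le2\zeta L$. Choose $\alpha\ge C_1C_\delta$ so large that the errors in (5.1) are at most $\zeta L$. On each step apply Proposition 4.5(ii) to the data (5.2), with $\lambda=1$ and with $q$ evaluated at the beginning of the step. Since $V\sigma(\rho)=q\min\{\sigma(\rho),\sigma(g')\}$, we have
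$$|V\sigma(\rho)-q\sigma(g')|\le|q|\,|\sigma(\rho)-\sigma(g')| .$$
For small $\tau$, (6.2), (2.1) and (5.3) therefore give $\mathcal A(-2pV)\le C_1\delta$.

Let $Q$ be the law on $[0,TL]$ obtained by concatenating these perturbations. If $(C_1+1)\delta T\le\zeta$, then
$$\mathbb E_Q\|h(TL)-g(TL)\|_\infty\le5\zeta L .$$
Hence, for large $N$, the event $\mathcal O$ that $\pi^N\in O$ at time $TL$ satisfies $Q(\mathcal O)\ge1-C_2\zeta$. The constant $C_2$ depends only on $O$ and $\gamma$.

By Lemma 5.1(b), the function $t\mapsto\int q^2\sigma(g')$ has a modulus of continuity that does not depend on $N$. Summing the costs of the steps and using (6.2), we get for small $\tau$ and large $N$
$$\frac1N\operatorname{Ent}(Q|\mathbb P)\le(1+\delta)\,\mathcal F_{\bar\rho}(\gamma)+3\delta T .$$

The entropy inequality gives $\log\mathbb P(\mathcal O)\ge-(\operatorname{Ent}(Q|\mathbb P)+\log2)/Q(\mathcal O)$. By Corollary 5.3 and stationarity, $\nu(\operatorname{osc}h\le\zeta L)\ge1/2$ for large $N$. Using stationarity once more, we find for $\zeta<1/C_2$ that
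$$\liminf_{N\to\infty}\frac1N\log P_N^{E_N}(O)\ge-\frac{(1+\delta)\mathcal F_{\bar\rho}(\gamma)+3\delta T}{1-C_2\zeta}.$$
Let $\delta\downarrow0$ and then $\zeta\downarrow0$. ∎

## 7. The hypotheses of the main theorem

*Proof of Proposition 3.4.* Let $\Pi$ be the orthogonal projection of $L^2(\mu_\rho)$ onto $\overline{\mathcal E}$, and regard $c$ as a multiplication operator. Solving the quadratic problem that defines $\sigma$ gives
$$2\sigma(\rho)=(\omega,c\,\omega)-\big(\Pi c\,\omega,(\Pi c\,\Pi)^{-1}\Pi c\,\omega\big).\tag{7.1}$$
Here $(\cdot,\cdot)$ is the inner product of $L^2(\mu_\rho)$, and $\Pi c\,\Pi$ is boundedly invertible on $\overline{\mathcal E}$.

Let $\Phi=0$. As in [3], identify all the spaces $L^2(\mu_\rho)$ through the orthonormal bases $\prod_{x\in\Lambda}[(\eta_x-\rho)/\sqrt\chi]$, with $\Lambda$ finite. Exchanges and translations permute the basis, so $\Pi$ and $\omega/\sqrt\chi$ do not depend on $\rho$. Multiplication by $\eta_x$ acts on the factor at $x$ as
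$$\begin{pmatrix}\rho&\sqrt\chi\\\sqrt\chi&1-\rho\end{pmatrix}.$$
Thus $c$ depends analytically on $\rho$ in operator norm, and by (7.1) $\sigma$ is analytic in $(0,1)$. Since $\sigma$ is positive there and vanishes at both endpoints, it is affine on no interval.

Now let $\Phi$ be arbitrary. The admissible rates form an open convex cone in a finite-dimensional space. By (7.1), for fixed $\rho$ the mobility is an analytic function of $c$ on this cone.

The cone contains gradient rates, whose existence is due to Nagahata [17]. Explicitly, for $\eta_0\ne\eta_1$ let $c^*=e^{H(\eta)-H(\hat\eta)}$, where $\hat\eta$ is obtained by deleting the empty site of $\{0,1\}$. Then $c^*\omega=A_1^{(1)}-A^{(1)}$. By (4.4), the mobility of $c^*$ is $-\chi z'=\rho z(\rho)$. This function is analytic, and hence, as above, affine on no interval.

In each interval with rational endpoints, choose three densities at which the second divided difference of $\rho z(\rho)$ is nonzero. The same divided difference of $\sigma$ is an analytic function of $c$ that does not vanish identically. Its zero set is therefore Lebesgue null. Outside the countable union of these null sets, $\sigma$ is affine on no interval. ∎

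*Proof of Proposition 3.5.* We adapt the one-dimensional example of [15]. Let $c$ be a function of $(\eta_{-1},\eta_2)$, with $c(1,0)=1$, $c(0,1)=2$ and $c(0,0)=c(1,1)=b$. Set
$$p=e^{E/2},\qquad q=e^{-E/2},\qquad y=\frac{2p+q}{p+2q}\ne1,\qquad B=py-q=2(p-qy).$$
Give each configuration the weight $y^{\sum_x\eta_x\eta_{x+1}}$. The inflow minus the outflow across a bond, divided by this weight, depends only on the four sites around the bond:

| pattern | $0100$, $1101$ | $0010$, $1011$ | $1100$ | $0011$ | $0101$ | $1010$ |
|---|---|---|---|---|---|---|
| value | $-(p-q)b$ | $(p-q)b$ | $-B/y$ | $B/y$ | $-B$ | $B$ |

All other patterns give zero. On a ring, the numbers of occurrences of these patterns satisfy
$$n_{0010}-n_{0100}=n_{1011}-n_{1101}=n_{1100}-n_{0011}=n_{0101}-n_{1010}.$$
To see this, extend the words $010$ and $101$ to the left and to the right, and use $n_{100}=n_{001}$. The weight is therefore invariant provided $2(p-q)b=B(1+1/y)$. This equation defines a positive $b$, because $B=2(p^2-q^2)/(p+2q)$.

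For these rates, $\nu^E_{N,K}$ is the canonical measure of a nearest neighbor Ising gas. By Theorem 3.3 with zero field, $P_N^E$ satisfies the large deviation principle given by the free energy of that gas. Its compressibility at density $1/2$ is $\sqrt y/4$, whereas for $\Phi=0$ it is $1/4$. Hence the two rate functions differ. ∎
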